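\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\var{\mathrm{var}}
\def\cov{\mathrm{cov}}
\def\tr{\mathrm{tr}}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bbR{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large Sharp trade-offs between covariate balance and robustness\\[.05in]
in experiments with multi-valued treatments}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract}
Consider randomizing $n$ units to $K$ treatments with prescribed probabilities. For two equally likely treatments, the Gram--Schmidt Walk design bounds the variance of the Horvitz--Thompson estimator by a ridge regression loss, so that covariates are balanced at a controlled cost relative to independent assignment. We show that the same bound, with the same constants, can be achieved for any number of treatments and arbitrary unit-specific probabilities, and that these constants are the best possible. When the variance is allowed to exceed that of independent assignment by at most 25\%, the design is an explicit one-pass procedure, which recalibrates the probabilities of the remaining units after each assignment. For $K$ equally likely treatments with covariates balanced in each arm, we determine the dependence on $K$: the smallest attainable ridge penalty at variance inflation $1+\delta$ is of order $1+1/(K\delta)$. We also give designs with fixed equal arm sizes and with Bernstein tail bounds. All results hold in finite samples, without models for the outcomes or covariates.

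\section{Introduction}

A randomized design serves two competing purposes (Efron 1971). It should balance the observed covariates, so that estimates are precise when the covariates predict the outcomes. It should also be robust, so that little is lost when they do not. Harshaw et al.~(2024) gave a finite-sample account of this trade-off for two equally likely treatments. Under their Gram--Schmidt Walk (GSW) design, with a parameter $0<\phi<1$, the variance of the Horvitz--Thompson (HT) estimator is at most a ridge regression loss. The residual term of the loss is $1/\phi$ times the variance that the residuals would produce under independent assignment. The penalty is proportional to $1/(1-\phi)$, with no factor depending on the sample size or dimension.

Many experiments have several arms or unequal probabilities. The GSW design allows unequal probabilities for two arms, but its residual term remains that of a fair coin. With assignment probability $p$, this term is larger than the independent benchmark by an additional factor $1/\{4p(1-p)\}$, which is about $K/4$ when $p=1/K$. To our knowledge, it has remained open whether the GSW guarantee extends to general treatments and probabilities, with independent assignment at {\it those probabilities} as the benchmark.

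In this article, we answer this question affirmatively and identify the exact set of attainable constants (Theorem~\ref{thm:general}). The result is new even for two arms with unequal probabilities. We then show that the trade-off becomes milder as the number of equally likely arms grows. Covariates can be balanced to a constant order in every arm while no variance is inflated by more than the factor $1+1/K$, and the dependence on $K$ is optimal (Theorem~\ref{thm:many}). Two further results provide fixed arm sizes (Theorem~\ref{thm:fixed}) and exponential tail bounds (Theorem~\ref{thm:tail}).

Our basic design assigns the units one at a time. After each draw, the probabilities of the remaining units are changed by a ridge-penalized calibration, to offset the imbalance just created. The calibration loss is chosen so that, for any outcomes, each martingale increment of the estimator is a residual from a ridge regression on the remaining units. The outcomes are never used by the design.

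There are some limitations. The sharp constants concern variances, and our tail bound uses a different design with twice the penalty. Fixed arm sizes are obtained only for equal allocation. All covariates must be known before assignment begins.

\vspace{.05in}
{\bf Related work.} The GSW design is based on the algorithm of Bansal et al.~(2019) for the vector balancing theorem of Banaszczyk (1998). For two arms with general probabilities, Rao and Zhang (2025) studied minimization of the worst-case variance, giving hardness results and a multiplicative weights algorithm. For several arms, Arbour et al.~(2022) combined online binary walks, with logarithmic factors in the balance guarantees, and Guo et al.~(2025) numerically optimized designs obtained by discretizing Gaussian vectors. Recursive binary splitting is a standard device in multicolor discrepancy (Doerr and Srivastav 2003).

Rerandomization (Morgan and Rubin 2012) applies to factorial experiments, with an asymptotic theory (Li et al.~2020). In survey sampling, the cube method balances covariates under unequal probabilities, and its variance is commonly approximated by a weighted residual sum of squares (Deville and Till\'e 2004, 2005). Our bounds have a similar form, but are finite-sample inequalities. Our basic design combines the list-sequential updating of Bondesson and Thorburn (2008) with the chi-square calibration of Deville and S\"arndal (1992).

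\section{Setup and existing methods} \label{sec:setup}

Unit $i\in\{1,\ldots,n\}$ receives a treatment $T_i\in\mathcal T=\{1,\ldots,K\}$. Positive probability vectors $\pi_i=(\pi_{ik}:k\in\mathcal T)$ are given. A {\it design} is a joint distribution of $(T_1,\ldots,T_n)$ with $\P(T_i=k)=\pi_{ik}$. The assignment is the only source of randomness. For a probability vector $q$, we write $\E_q$, $\var_q$ and $\cov_q$ for moments of functions on $\mathcal T$ under $q$. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\rm F}$, and $\preceq$ is the semidefinite order.

For an array $f=(f_1,\ldots,f_n)$ of real functions on $\mathcal T$, let
\[
S(f)=\sum_{i=1}^n f_i(T_i),\qquad V_0(f)=\sum_{i=1}^n\var_{\pi_i}(f_i).
\]
Then $V_0(f)$ is the variance of $S(f)$ under independent assignment. The quantities to be balanced are known features $v_i:\mathcal T\to\bbR^m$. Let $\rho>0$ satisfy $\|v_i(k)-v_i(l)\|\le2\rho$ for all $i,k,l$. A random variable in an interval of length $2\rho$ has variance at most $\rho^2$, so that
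\begin{align}
\cov_q(v_i)\preceq\rho^2I\quad\text{for all $q$ and $i$}. \label{eq:radius}
\end{align}
Write $f-\beta^\T v$ for the array $(f_i-\beta^\T v_i)$. We say that a design satisfies the {\it ridge bound} with constants $(a,\lambda)$ if
\begin{align}
\var\{S(f)\}\le\min_{\beta\in\bbR^m}\left\{aV_0(f-\beta^\T v)+\lambda\|\beta\|^2\right\}\quad\text{for every } f. \label{eq:ridge}
\end{align}
Taking $\beta=0$ gives robustness, $\var\{S(f)\}\le aV_0(f)$. Taking $f=\beta^\T v$ gives balance, $\cov\{\sum_iv_i(T_i)\}\preceq\lambda I$.

The main example involves covariates $x_i\in\bbR^d$ with $\|x_i\|\le\xi$, and the {\it armwise features}
\begin{align}
v_i(k)=e_k\otimes x_i, \label{eq:armwise}
\end{align}
where $e_k$ is the $k$th coordinate vector. Then $\sum_iv_i(T_i)$ lists the covariate totals in the $K$ arms, $\beta=(\beta_1,\ldots,\beta_K)$ contains one coefficient vector per arm, and we may take $\rho^2=\xi^2/2$.

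Harshaw et al.~(2024) proved the following. Given $0<\phi<1$ and vectors $x_i$ of norm at most $\xi$, the GSW design generates, in polynomial time, signs $Z_i\in\{-1,1\}$ with mean zero such that for all $h\in\bbR^n$ and all $\beta$,
\begin{align}
\log\E\exp\Big\{\sum_iZ_i(h_i+\beta^\T x_i)\Big\}\le\frac{\|h\|^2}{2\phi}+\frac{\xi^2\|\beta\|^2}{2(1-\phi)}. \label{eq:gsw}
\end{align}
For $K=2$ and $\pi_{ik}=1/2$, this yields (\ref{eq:ridge}) with $a=1/\phi$ and $\lambda=\rho^2/(1-\phi)$. We use (\ref{eq:gsw}) only in the proof of Theorem~\ref{thm:tail}.

\section{Proposed method} \label{sec:method}

\subsection{Sequential calibration}

We maintain a probability vector $q_j$ for each unassigned unit, starting from $\pi_j$. The design depends on a constant $\lambda>0$ and a weight function $w(q)\ge1$ on the probability simplex.

Suppose that $T_i$ has just been drawn from $q_i$, creating the imbalance $u=v_i(T_i)-\E_{q_i}v_i$. We choose new vectors $q_j'$, $j>i$, each summing to one and vanishing where $q_j$ does, to minimize
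\[
\sum_{j>i}\frac1{w(q_j)}\sum_{k:\,q_{jk}>0}\frac{(q'_{jk}-q_{jk})^2}{q_{jk}}
+\frac1\lambda\Big\|u+\sum_{j>i}\sum_k(q'_{jk}-q_{jk})v_j(k)\Big\|^2 .
\]
The minimizer is available in closed form, which leads to the following algorithm.

\vspace{.1in}\hrule\vspace{.05in}
\noindent{\it Algorithm} 1. Sequential calibration.
\vspace{.05in}\hrule\vspace{.05in}
\noindent Set $q_j=\pi_j$ for all $j$. For $i=1,\ldots,n$:
\begin{itemize}
\item[(a)] Draw $T_i$ from $q_i$, and set $u=v_i(T_i)-\E_{q_i}v_i$.
\item[(b)] Compute $H=\lambda I+\sum_{j>i}w(q_j)\cov_{q_j}(v_j)$.
\item[(c)] For each $j>i$, replace $q_j$ by $q_j'$, where
\begin{align}
q'_{jk}=q_{jk}\left[1-w(q_j)\,u^\T H^{-1}\{v_j(k)-\E_{q_j}v_j\}\right]. \label{eq:update}
\end{align}
\end{itemize}
\hrule\vspace{.1in}

A direct implementation takes $O(n^2Km^2+nm^3)$ arithmetic operations. Because (\ref{eq:update}) is multiplicative, the updated probabilities stay nonnegative under a condition on $\lambda$ that does not involve the smallest probability. No truncation is needed.

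\subsection{Assignment of arms in random order} \label{sec:stages}

For $\pi_{ik}=1/K$ and the features (\ref{eq:armwise}), more can be achieved by filling one arm at a time.

\vspace{.1in}\hrule\vspace{.05in}
\noindent{\it Algorithm} 2. Assignment of arms in random order.
\vspace{.05in}\hrule\vspace{.05in}
\noindent Draw a uniform random ordering $(k_1,\ldots,k_K)$ of the arms. For $j=K,\ldots,2$, let $U_j$ be the set of unassigned units, and select units from $U_j$ for arm $k_j$ by one of two rules, the same at every stage.
\begin{itemize}
\item[(A)] Given $\delta>0$, set $\kappa_j=\min\{1,\delta(Kj)^{1/2}/2\}$. Apply Algorithm 1 to the binary choice of selection or not, with selection probability $1/j$, and feature $x_i$ if selected and $0$ otherwise. Use $\lambda=\xi^2(1+1/\kappa_j)$ and the weight $1+\kappa_jp$, where $p$ is the current selection probability.
\item[(B)] Given $0<\phi<1$ and $n=rK$, partition $U_j$ uniformly at random into $r$ blocks of size $j$. Regard each block as a unit with $j$ equally likely treatments, indicating which member is selected. Its feature is the covariate vector of that member. Apply the design of Theorem~\ref{thm:general} below with $\rho=\xi$.
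\end{itemize}
Assign the remaining units to arm $k_1$.
\vspace{.05in}\hrule\vspace{.1in}

\section{Theoretical properties} \label{sec:theory}

\subsection{Arbitrary assignment probabilities}

The analysis of Algorithm 1 uses three conditions on its tuning parameters.

\begin{ass} \label{ass:w}
Suppose that (i) $q\mapsto w(q)\var_q(g)$ is concave for every $g:\mathcal T\to\bbR$; (ii) $\cov_q(v_i)\preceq\lambda\{1-1/w(q)\}I$ for all $q$ and $i$; and (iii) $4\rho^2w(q)\le\lambda$ for all $q$.
\end{ass}

\begin{pro} \label{pro:cal}
Under Assumption~\ref{ass:w}, Algorithm 1 defines a design, and for every $f$,
\[
\var\{S(f)\}\le\min_\beta\Big\{\sum_iw(\pi_i)\var_{\pi_i}(f_i-\beta^\T v_i)+\lambda\|\beta\|^2\Big\}.
\]
\end{pro}

A constant weight gives our first main result for $\phi\ge4/5$. Smaller values of $\phi$ are handled by a separate construction.

\begin{thm} \label{thm:general}
(i) For any probabilities, any features and any $0<\phi<1$, there is a design satisfying (\ref{eq:ridge}) with
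\[
a=\frac1\phi,\qquad\lambda=\frac{\rho^2}{1-\phi}.
\]
For $\phi\ge4/5$, Algorithm 1 with $w\equiv1/\phi$ is such a design.

(ii) Conversely, fix $n\ge1$, $K\ge2$ and $\rho>0$. If positive constants $(a,\lambda)$ are attainable for all probabilities and features, then $1/a+\rho^2/\lambda\le1$.
\end{thm}

Hence the universally attainable constants are exactly those with $1/a+\rho^2/\lambda\le1$, whatever the number of treatments. For $\phi<4/5$, the proof gives a sampler which has the exact assignment probabilities and attains the bound up to a factor $1+\epsilon$. The number of matrix operations is polynomial in $n$, $K$, $m$, $1/\epsilon$ and $1/\min_{i,k}\pi_{ik}$.

To interpret the theorem, let $Y_i(k)$ be fixed potential outcomes and, for simplicity, let $\pi_{ik}=n_k/n$, where $n_k$ is the expected size of arm $k$. The HT estimator of $\tau=n^{-1}\sum_{i,k}c_kY_i(k)$ is $\hat\tau=S(f)$ with $f_i(k)=c_kY_i(k)/n_k$. For coefficient vectors $\alpha=(\alpha_1,\ldots,\alpha_K)$, set $\varepsilon_{ik}=Y_i(k)-\alpha_k^\T x_i$ and
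\[
V(\alpha)=\frac1n\sum_{i,k}\frac{c_k^2\varepsilon_{ik}^2}{n_k}-\frac1{n^2}\sum_i\Big(\sum_kc_k\varepsilon_{ik}\Big)^2 .
\]
This is the variance, under independent assignment, of the augmented inverse probability weighted estimator with the fixed coefficients $\alpha$. Taking $\beta_k=c_k\alpha_k/n_k$ in (\ref{eq:ridge}) gives the following.

\begin{cor} \label{cor:ht}
Under the design of Theorem~\ref{thm:general}(i) with the features (\ref{eq:armwise}), $\hat\tau$ is unbiased and, for all potential outcomes, all $c$ and all $\alpha$,
\[
\var(\hat\tau)\le\frac{V(\alpha)}\phi+\frac{\xi^2}{2(1-\phi)}\sum_k\frac{c_k^2\|\alpha_k\|^2}{n_k^2}.
\]
\end{cor}

\begin{rem}[Comparison with regression adjustment]
Suppose that $V(\alpha)$ is at least a constant multiple of $\sum_kc_k^2/n_k$, and that $\xi^2\|\alpha_k\|^2/n_k\le\eta$ for all $k$, with $\eta\to0$. For $\phi=1-\eta^{1/2}$, Corollary~\ref{cor:ht} gives $\var(\hat\tau)\le\{1+O(\eta^{1/2})\}V(\alpha)$. The unadjusted estimator is then asymptotically as precise as an oracle adjustment. For bounded coordinates of $x_i$ and bounded $\|\alpha_k\|$, it suffices that $d=o(\min_kn_k)$, with no separate restriction on $K$.
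\end{rem}

\subsection{Many equally likely arms}

For the features (\ref{eq:armwise}) and $a=1+\delta$, Theorem~\ref{thm:general} gives $\lambda=\xi^2(1+1/\delta)/2$. With equal probabilities, the term $1/\delta$ can be reduced by a factor of order $K$, and no further.

\begin{thm} \label{thm:many}
Let $\pi_{ik}=1/K$, let the features be (\ref{eq:armwise}), and let $\delta>0$.

(i) Algorithm 2 with rule (A) satisfies (\ref{eq:ridge}) with
\[
a=1+\delta,\qquad\lambda=\xi^2\Big(4+\frac8{K\delta}\Big).
\]

(ii) If $(1+\delta,\lambda)$ is attainable for all $n$ and all covariates of norm at most $\xi$, then
\[
\lambda\ge\xi^2\max\Big(\frac29,\ \frac1{8K\delta}\Big).
\]
\end{thm}

For example, at $\delta=1/K$ the covariance matrix of all $Kd$ covariate totals is at most $12\xi^2I$. At the same time, no HT estimator has more than $1+1/K$ times its variance under independent assignment.

The preceding designs have random arm sizes, whose variances are at most $\lambda$ if $x_i$ includes the constant $1$. The next result fixes the sizes. Denote by $V_{\rm CR}(f)$ the variance of $S(f)$ under complete randomization with $r$ units per arm.

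\begin{thm} \label{thm:fixed}
Let $n=rK$ and let the features be (\ref{eq:armwise}). Under Algorithm 2 with rule (B), each arm has exactly $r$ units, $\P(T_i=k)=1/K$, and for every $f$,
\[
\var\{S(f)\}\le\min_\beta\left[\frac1\phi\Big\{1+\frac{2(1+\log K)}n\Big\}V_{\rm CR}(f-\beta^\T v)+\frac{2\xi^2}{1-\phi}\|\beta\|^2\right].
\]
\end{thm}

\section{Tail bounds}

A sub-Gaussian bound in terms of $V_0$ cannot hold for small probabilities, even when $n=1$. The appropriate counterpart of (\ref{eq:gsw}) is a Bernstein inequality.

\begin{thm} \label{thm:tail}
For any probabilities, any features and any $0<\phi<1$, there is a design with the following property. For every $f$ and $\beta$, put $g=f-\beta^\T v$ and
\[
\Gamma=\frac{V_0(g)}\phi+\frac{2\rho^2\|\beta\|^2}{1-\phi},\qquad b=\max_{i,k,l}|g_i(k)-g_i(l)| .
\]
Then $\var\{S(f)\}\le\Gamma$ and, for all $t>0$,
\[
\P\left\{|S(f)-\E S(f)|>(2\Gamma t)^{1/2}+bt/\phi\right\}\le2\mathrm e^{-t}.
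\]
If all $\pi_{ik}$ are multiples of $2^{-L}$, the design can be sampled using $L$ runs of GSW.
\end{thm}

The range $b$ involves only the residuals, and not the part of $f$ explained by the features.

\section{Appendix: Proofs}

\subsection{Proof of Proposition \ref{pro:cal}}

The vectors $u$ and $v_j(k)-\E_{q_j}v_j$ have norms at most $2\rho$, and $H\succeq\lambda I$. By Assumption~\ref{ass:w}(iii), the bracket in (\ref{eq:update}) is nonnegative. Its mean under $q_j$ is one, so $q_j'$ is a probability vector. Because $u$ has conditional mean zero, each $q_j$ is a martingale, and hence $\P(T_j=k)=\pi_{jk}$.

Condition on the past before step $i$, and define
\[
\ell(\beta)=\sum_{j>i}w(q_j)\var_{q_j}(f_j-\beta^\T v_j)+\lambda\|\beta\|^2 .
\]
The minimizer is $\hat\beta=H^{-1}\sum_{j>i}w(q_j)\cov_{q_j}(v_j,f_j)$, and
\begin{align}
\ell(\beta)=\ell(\hat\beta)+(\beta-\hat\beta)^\T H(\beta-\hat\beta)\ge\ell(\hat\beta)+\lambda\|\beta-\hat\beta\|^2. \label{eq:strong}
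\end{align}
Write $w_i=w(q_i)$, and let
\[
\Phi_i=\min_\beta\{w_i\var_{q_i}(f_i-\beta^\T v_i)+\ell(\beta)\},\qquad\Phi_{n+1}=0.
\]
Then $\Phi_1$ is the bound to be proved.

First, the conditional mean of $S(f)$ before step $i$ is $\sum_{j<i}f_j(T_j)+\sum_{j\ge i}\E_{q_j}f_j$. By (\ref{eq:update}), its increment at step $i$ is
\[
D_i=f_i(T_i)-\E_{q_i}f_i-u^\T H^{-1}\sum_{j>i}w(q_j)\cov_{q_j}(v_j,f_j)=f_i(T_i)-\E_{q_i}f_i-u^\T\hat\beta .
\]
The conditional variance of $D_i$ is therefore $\sigma^2=\var_{q_i}(f_i-\hat\beta^\T v_i)$.

Second, for any $\beta$, the triangle inequality and Assumption~\ref{ass:w}(ii) give
\[
\sigma\le w_i^{-1/2}\{w_i\var_{q_i}(f_i-\beta^\T v_i)\}^{1/2}+(1-1/w_i)^{1/2}\lambda^{1/2}\|\beta-\hat\beta\| .
\]
By the Cauchy--Schwarz inequality and (\ref{eq:strong}), $\sigma^2\le w_i\var_{q_i}(f_i-\beta^\T v_i)+\ell(\beta)-\ell(\hat\beta)$. Minimizing over $\beta$ yields $\sigma^2\le\Phi_i-\ell(\hat\beta)$.

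Third, $\Phi_{i+1}\le\sum_{j>i}w(q_j')\var_{q_j'}(f_j-\hat\beta^\T v_j)+\lambda\|\hat\beta\|^2$. The vector $\hat\beta$ does not depend on $T_i$. By Assumption~\ref{ass:w}(i) and Jensen's inequality, the conditional mean of $\Phi_{i+1}$ is at most $\ell(\hat\beta)$.

Together these give $\E D_i^2\le\E\Phi_i-\E\Phi_{i+1}$. Summing over $i$ completes the proof. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:general}}

For $w\equiv1/\phi$ and $\lambda=\rho^2/(1-\phi)$, Assumption~\ref{ass:w}(i) holds because variance is concave in the distribution. Part (ii) of the assumption is (\ref{eq:radius}), and part (iii) is equivalent to $\phi\ge4/5$. This proves the claim about Algorithm 1.

For general $\phi$, let $N=nK+m$, let $e_{ik}$ be the coordinate vectors of $\bbR^{nK}$, and define
\[
J_i(k)=\left((\phi/\pi_{ik})^{1/2}e_{ik},\ (1-\phi)^{1/2}v_i(k)/\rho\right)\in\bbR^N,\qquad y=\sum_i\{J_i(T_i)-\E_{\pi_i}J_i\}.
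\]
With $g=f-\beta^\T v$, we have $S(f)-\E S(f)=h^\T y$, where $h$ consists of the entries $(\pi_{ik}/\phi)^{1/2}\{g_i(k)-\E_{\pi_i}g_i\}$ followed by $\rho\beta/(1-\phi)^{1/2}$. Because $\|h\|^2=V_0(g)/\phi+\rho^2\|\beta\|^2/(1-\phi)$, it suffices to find a design with $\E(yy^\T)\preceq I$.

Lemma~\ref{lem:walk} treats a single quadratic form in $y$. It adapts the pivot walk and the orthogonal decomposition of Bansal et al.~(2019) and Harshaw et al.~(2024). Lemma~\ref{lem:mix} passes to all quadratic forms. This type of minimax step appears in Dadush et al.~(2019), and we implement it by matrix exponential weights (Tsuda et al.~2005; see also Rao and Zhang 2025).

\begin{lem} \label{lem:walk}
For each $N\times N$ matrix $\Omega\succeq0$, there is a design with $\E(y^\T\Omega y)\le\tr\,\Omega$. It can be sampled by solving at most $nK$ least squares problems.
\end{lem}

\begin{proof}
Identify a vector-valued function on $\mathcal T$ with the matrix whose columns are its values. Split $\Omega^{1/2}=(C_1,C_2)$ after column $nK$. Then $F_i=\Omega^{1/2}J_i$ equals $G_i+Bv_i$, where
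\[
G_i(k)=(\phi/\pi_{ik})^{1/2}C_1e_{ik},\qquad B=(1-\phi)^{1/2}C_2/\rho .
\]
Start at $q_j=\pi_j$. At any time, let $\mathcal U_j$ be the space of vectors in $\bbR^K$ which sum to zero and vanish outside the support of $q_j$.

In phase $i=1,\ldots,n$, repeat the following step until $q_i$ is a point mass. Take a nonzero $u_i\in\mathcal U_i$, and choose $u_j\in\mathcal U_j$, $j>i$, to minimize $\|\sum_{j\ge i}F_ju_j\|$. The values $s$ for which all $q_j+su_j$, $j\ge i$, are nonnegative form a compact interval with $0$ in its interior. Draw $s$ from the two endpoints with mean zero, and move to $q_j+su_j$.

Supports never grow, and each step shrinks at least one, so there are at most $nK$ steps. The final point masses define $T_1,\ldots,T_n$. Each $q_j$ is a martingale, so this is a design.

Let $A_i=\sum_{j\ge i}F_j\mathcal U_j$, evaluated at the start of phase $i$, and $A_{n+1}=\{0\}$. Before a step $t$ in phase $i$, let $A'_t=\sum_{j>i}F_j\mathcal U_j$. These spaces decrease during the phase, and $A_{i+1}\subset A_t'\subset A_i$. Let $Q_t$ be the orthogonal projection onto $A_i\cap(A'_t)^\perp$. Because $F_iu_i\in A_i$, the least squares choice gives $\sum_{j\ge i}F_ju_j=Q_tF_iu_i$.

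Write $i(t)$ for the phase of step $t$, and $\Delta_t$ for the change in $q_{i(t)}$ at that step. Orthogonality of martingale increments and Minkowski's inequality give
\[
\{\E(y^\T\Omega y)\}^{1/2}=\Big(\E\sum_t\|Q_tF_{i(t)}\Delta_t\|^2\Big)^{1/2}\le I_1^{1/2}+I_2^{1/2},
\]
where $I_1=\E\sum_t\|G_{i(t)}\Delta_t\|^2$ and $I_2=\E\sum_t\|Q_tBv_{i(t)}\Delta_t\|^2$.

The terms of $I_1$ from phase $i$ are some of the squared increments of the martingale $G_iq_i$, which ends at $G_i(T_i)$. Hence $I_1\le\sum_i\E_{\pi_i}\|G_i\|^2=\phi\|C_1\|_{\rm F}^2$.

For $I_2$, let $R_t=Q_t$ at the first step of a phase, and $R_t=Q_t-Q_{t-1}$ otherwise. By the nesting of the spaces, the $R_t$ are mutually orthogonal projections, both within and across phases. Hence $\sum_tR_t\preceq I$. Moreover, $R_t$ is determined before step $t$, and the steps $t'\ge t$ of the same phase comprise all remaining changes of $q_{i(t)}$. With $q_{i(t)}$ evaluated before step $t$, it follows from (\ref{eq:radius}) that
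\begin{align*}
I_2&=\E\sum_t\ \sum_{t'\ge t:\ i(t')=i(t)}\|R_tBv_{i(t)}\Delta_{t'}\|^2
=\E\sum_t\tr\left\{R_tB\,\cov_{q_{i(t)}}(v_{i(t)})B^\T R_t\right\}\\
&\le\rho^2\,\E\sum_t\|R_tB\|_{\rm F}^2\le\rho^2\|B\|_{\rm F}^2=(1-\phi)\|C_2\|_{\rm F}^2 .
\end{align*}
By the Cauchy--Schwarz inequality, $(I_1^{1/2}+I_2^{1/2})^2\le\|C_1\|_{\rm F}^2+\|C_2\|_{\rm F}^2=\tr\,\Omega$.
\end{proof}

\begin{lem} \label{lem:mix}
Let $0<\epsilon\le1$ and $W=n/\min_{i,k}\pi_{ik}+4n^2$. A design with $\E(yy^\T)\preceq(1+2\epsilon)I$ can be sampled using $M=\lceil W\epsilon^{-2}\log N\rceil$ applications of Lemma~\ref{lem:walk}.
\end{lem}

\begin{proof}
The first $nK$ entries of $y$ have squared norm $\phi\sum_i(1/\pi_{iT_i}-1)$, and the others have norm at most $2n$. Hence $\|y\|^2\le W$. Set $X_0=0$. For $s=1,\ldots,M$, draw an assignment from Lemma~\ref{lem:walk} with
\[
\Omega_s=\exp(\epsilon X_{s-1})/\tr\exp(\epsilon X_{s-1}).
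\]
Denote its vector by $y_s$, and set $X_s=X_{s-1}+y_sy_s^\T/W$. Output the assignment from a uniformly chosen round. Each round has the prescribed marginals given the past, so the output does too.

We use the Golden--Thompson inequality, $\tr\exp(A+B)\le\tr\{\exp(A)\exp(B)\}$ for symmetric $A$ and $B$. Because $\exp(\epsilon A)\preceq I+(\mathrm e^\epsilon-1)A$ for $0\preceq A\preceq I$, it gives
\[
\log\tr\exp(\epsilon X_s)\le\log\tr\exp(\epsilon X_{s-1})+(\mathrm e^\epsilon-1)y_s^\T\Omega_sy_s/W .
\]
Summing and applying Lemma~\ref{lem:walk} yields $\epsilon\,\E\|X_M\|_{\rm op}\le\log N+(\mathrm e^\epsilon-1)M/W$. The output has second moment matrix $(W/M)\E X_M$, whose operator norm is at most $\epsilon+(\mathrm e^\epsilon-1)/\epsilon\le1+2\epsilon$.
\end{proof}

The designs form a compact set on which $\E(yy^\T)$ is continuous. Letting $\epsilon\to0$ along a convergent subsequence proves Theorem~\ref{thm:general}(i).

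For part (ii), choose probabilities with $\pi_{11}=1/2$. Let $f_1(1)=1$, $f_1(k)=-1$ for $k\ne1$, and $f_i=0$ for $i>1$. Take $m=1$ and $v=\rho f$. Every design has $\var\{S(f)\}=1$. The right-hand side of (\ref{eq:ridge}) is $\min_\beta\{a(1-\rho\beta)^2+\lambda\beta^2\}=(1/a+\rho^2/\lambda)^{-1}$, which gives the claim. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:many}}

The following lemma applies to both rules in Algorithm 2. Let $Z_{ij}\in\{0,1\}$ indicate selection of unit $i$ at stage $j$. For a sequence $(c_j)$, write $\langle c_j\rangle=(K-1)^{-1}\sum_{j=2}^Kc_j$.

\begin{lem} \label{lem:stages}
Suppose that, given the ordering and the earlier stages, each $i\in U_j$ is selected with probability $1/j$ and, for all $h\in\bbR^n$ and $\gamma\in\bbR^d$,
\begin{align}
\var\Big\{\sum_{i\in U_j}Z_{ij}(h_i+\gamma^\T x_i)\Big\}\le a_j\frac{j-1}{j^2}\sum_{i\in U_j}h_i^2+\lambda_j\|\gamma\|^2, \label{eq:stage}
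\end{align}
where $a_j$ and $\lambda_j$ are constants. Then $\P(T_i=k)=1/K$, and (\ref{eq:ridge}) holds for the features (\ref{eq:armwise}) with $a=\langle a_j\rangle$ and $\lambda=2\langle\lambda_j\rangle$.
\end{lem}

\begin{proof}
By induction on $j$, given the ordering and the earlier stages, a unit in $U_j$ is equally likely to receive any of $k_1,\ldots,k_j$. In particular, given the ordering, $T_i$ is uniform and $\P(i\in U_j)=j/K$.

For a scalar or vector function $\psi$ on $\mathcal T$, let $D_j\psi=\psi(k_j)-(j-1)^{-1}\sum_{l<j}\psi(k_l)$. Its coefficients sum to zero, and their squares sum to $j/(j-1)$. Averaging over the ordering therefore gives
\begin{align}
\E\|D_j\psi\|^2=\frac j{j-1}\cdot\frac1{K-1}\sum_k\|\psi(k)-\bar\psi\|^2, \label{eq:contrast}
\end{align}
where $\bar\psi$ is the average of $\psi$.

Fix $f$ and $\beta$, and put $g=f-\beta^\T v$. Revealing the ordering does not change the conditional mean of $S(f)$. Stage $j$ changes it by
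\[
\sum_{i\in U_j}(Z_{ij}-1/j)\{D_jg_i+(D_j\beta)^\T x_i\}.
\]
By (\ref{eq:stage}) and (\ref{eq:contrast}), the second moment of this increment is at most
\[
a_j\,\frac{j-1}{j^2}\cdot\frac jK\cdot\frac j{j-1}\cdot\frac{KV_0(g)}{K-1}+\lambda_j\frac j{j-1}\cdot\frac{\|\beta\|^2}{K-1}
\le\frac{a_jV_0(g)+2\lambda_j\|\beta\|^2}{K-1}.
\]
Summing over $j$ proves the lemma.
\end{proof}

{\it Upper bound.} We verify Assumption~\ref{ass:w} for rule (A), where $2\rho=\xi$, $0<\kappa=\kappa_j\le1$ and $\lambda=\xi^2(1+1/\kappa)$. The function $p(1-p)(1+\kappa p)$ has second derivative $2(\kappa-1)-6\kappa p\le0$, which gives (i). Because $(1-p)(1+\kappa p)\le1$, we have $p(1-p)\xi^2\le\lambda\kappa p/(1+\kappa p)$, which gives (ii). Finally, $\xi^2(1+\kappa p)\le\lambda$ gives (iii).

By Proposition~\ref{pro:cal}, (\ref{eq:stage}) holds with $a_j=1+\kappa_j/j$ and $\lambda_j=\xi^2(1+1/\kappa_j)$. Comparison with an integral shows $\langle j^{-1/2}\rangle\le2(K^{1/2}-1)/(K-1)\le2K^{-1/2}$. By the definition of $\kappa_j$,
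\[
\langle\kappa_j/j\rangle\le\frac{\delta K^{1/2}}2\langle j^{-1/2}\rangle\le\delta,\qquad
\langle1/\kappa_j\rangle\le1+\frac2{\delta K^{1/2}}\langle j^{-1/2}\rangle\le1+\frac4{K\delta}.
\]
Part (i) follows from Lemma~\ref{lem:stages}.

{\it Lower bound.} Take $d=1$ and $x_i=\xi$ for all $i$, and let $N_1$ be the size of arm 1. Inequality (\ref{eq:ridge}), with $\beta_1=1/\xi$ and the other coefficients zero, gives $\var(N_1)\le\lambda/\xi^2$.

First let $n=\lfloor K/2\rfloor$. Then $p=\E N_1\in[1/3,1/2]$. Because $N_1^2\ge N_1$, we have $\var(N_1)\ge p(1-p)\ge2/9$.

Next let $n=\lfloor1/(2\delta)\rfloor+1$, and put $\sigma^2=(K-1)/K^2\ge1/(2K)$. The covariance matrix of the indicators $1\{T_i=1\}$ has trace $n\sigma^2$. By (\ref{eq:ridge}) with $\beta=0$, its eigenvalues are at most $(1+\delta)\sigma^2$. Its smallest eigenvalue is therefore at least $\{1-(n-1)\delta\}\sigma^2\ge\sigma^2/2$. Hence $\var(N_1)\ge n\sigma^2/2\ge1/(8K\delta)$. \hfill$\Box$

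\subsection{Proof of Theorem \ref{thm:fixed}}

Under rule (B), each stage selects $r$ units, so that $|U_j|=jr$. Given the blocks, each unit in $U_j$ is selected with probability $1/j$. The conditional mean of the sum in (\ref{eq:stage}) thus does not depend on the blocks. By Theorem~\ref{thm:general}, its conditional variance is at most
\[
\frac1\phi\sum_{\text{blocks }\mathcal B}\ \frac1{2j^2}\sum_{i,i'\in\mathcal B}(h_i-h_{i'})^2+\frac{\xi^2\|\gamma\|^2}{1-\phi}.
\]
Two distinct units share a block with probability $(j-1)/(jr-1)$, and $\sum_{i,i'\in U_j}(h_i-h_{i'})^2\le2jr\sum_{i\in U_j}h_i^2$. Averaging over the blocks gives (\ref{eq:stage}) with $a_j=\phi^{-1}\{1+1/(jr-1)\}$ and $\lambda_j=\xi^2/(1-\phi)$. Moreover,
\[
\Big\langle\frac1{jr-1}\Big\rangle\le\Big\langle\frac1{(j-1)r}\Big\rangle\le\frac{1+\log K}{(K-1)r}\le\frac{2(1+\log K)}n .
\]
Lemma~\ref{lem:stages} now gives the stated bound with $V_0$ in place of $V_{\rm CR}$.

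Fix $\beta$, and let $g=f-\beta^\T v$ and $\bar g(k)=n^{-1}\sum_ig_i(k)$. Because the arm sizes are fixed, subtracting $\bar g$ from every $f_i$ leaves $\var\{S(f)\}$ unchanged. We may therefore replace $V_0(g)$ by $V_0(g-\bar g)=(r/n)\sum_{i,k}\tilde g_{ik}^2$, where $\tilde g$ is the array $g_i(k)$ centered over both $i$ and $k$. The variance formula for permutation statistics (Hoeffding 1951) gives $V_{\rm CR}(g)=\{r/(n-1)\}\sum_{i,k}\tilde g_{ik}^2\ge V_0(g-\bar g)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:tail}}

Suppose first that all $\pi_{ik}$ are multiples of $2^{-L}$. We remove one binary digit at a time, following Lov\'asz et al.~(1986). Start at $q_i=\pi_i$.

At level $l=L,\ldots,1$, the entries of $q_i$ are multiples of $2^{-l}$. The number of odd multiples is even and at most $2^l$. Pair their indices, and let $\Delta_i$ be the sum of $\pm2^{-l}(e_k-e_{k'})$ over the pairs $(k,k')$. Choose the signs successively, so that each new term of $v_i\Delta_i$ has a nonpositive inner product with the sum of the earlier terms. Then
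\[
\|v_i\Delta_i\|^2\le2^{l-1}4^{-l}(2\rho)^2=2^{1-l}\rho^2 .
\]
Draw signs $Z_i$ by GSW applied to the vectors $v_i\Delta_i$, and replace $q_i$ by $q_i+Z_i\Delta_i$. This is a probability vector whose entries are multiples of $2^{1-l}$. The martingale ends at point masses, and hence defines a design.

Fix $\theta>0$ with $\theta b<\phi$, and put $c=(\phi-\theta b/2)^{-1}$. Define
\[
\Psi(q)=\theta\beta^\T\sum_i\E_{q_i}v_i+\frac1c\sum_i\log\E_{q_i}\mathrm e^{c\theta g_i},
\]
whose final value is $\theta S(f)$. At level $l$, let
\[
s_i=\tfrac12\log\left(\E_{q_i+\Delta_i}\mathrm e^{c\theta g_i}\big/\E_{q_i-\Delta_i}\mathrm e^{c\theta g_i}\right).
\]
Then $|s_i|\le c\theta b/2=c\phi-1$, and the increment of $\Psi$ is
\[
\sum_iZ_i(s_i/c+\theta\beta^\T v_i\Delta_i)-\frac1c\sum_i\log\cosh s_i .
\]
Integrating $\tanh s\ge s/(1+s)$, valid for $s\ge0$, shows that $\log\cosh s_i\ge s_i^2/\{2(1+|s_i|)\}\ge s_i^2/(2c\phi)$. By (\ref{eq:gsw}), the exponential of the increment therefore has conditional mean at most $\exp\{2^{-l}\theta^2\rho^2\|\beta\|^2/(1-\phi)\}$. Iterating over the levels yields
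\[
\log\E\,\mathrm e^{\theta\{S(f)-\E S(f)\}}\le\frac1c\sum_i\log\E_{\pi_i}\mathrm e^{c\theta(g_i-\E_{\pi_i}g_i)}+\frac{\theta^2\rho^2\|\beta\|^2}{1-\phi}.
\]
A centered variable $X$ with $|X|\le b$ satisfies $\log\E\,\mathrm e^{sX}\le s^2\var(X)/\{2(1-sb/3)\}$ for $s\ge0$ and $sb<3$. We apply this with $s=c\theta$, noting that $c\theta b<2$, and obtain
\begin{align}
\log\E\,\mathrm e^{\theta\{S(f)-\E S(f)\}}\le\frac{\theta^2V_0(g)}{2(\phi-5\theta b/6)}+\frac{\theta^2\rho^2\|\beta\|^2}{1-\phi}\le\frac{\theta^2\Gamma}{2(1-\theta b/\phi)}. \label{eq:mgf}
\end{align}

For general probabilities, take dyadic approximations and a convergent subsequence of the corresponding designs. These designs do not depend on $(f,\beta,\theta)$, so (\ref{eq:mgf}) passes to the limit for all such choices. Letting $\theta\to0$ gives the variance bound. Chernoff's bound applied to (\ref{eq:mgf}), for $(f,\beta)$ and $(-f,-\beta)$, gives the tail bound (Boucheron et al.~2013, Section 2.4). \hfill$\Box$

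\vspace{.3in}
\centerline{\bf\Large References}

\begin{description}\addtolength{\itemsep}{-.05in}

\item Arbour, D., Dimmery, D., Mai, T., and Rao, A. (2022) Online balanced experimental design, {\em Proceedings of the International Conference on Machine Learning}.

\item Banaszczyk, W. (1998) Balancing vectors and Gaussian measures of $n$-dimensional convex bodies, {\em Random Structures and Algorithms}, 12, 351--360.

\item Bansal, N., Dadush, D., Garg, S., and Lovett, S. (2019) The Gram--Schmidt walk: A cure for the Banaszczyk blues, {\em Theory of Computing}, 15.

\item Bondesson, L. and Thorburn, D. (2008) A list sequential sampling method suitable for real-time sampling, {\em Scandinavian Journal of Statistics}, 35, 466--483.

\item Boucheron, S., Lugosi, G., and Massart, P. (2013) {\em Concentration Inequalities}, Oxford University Press.

\item Dadush, D., Garg, S., Lovett, S., and Nikolov, A. (2019) Towards a constructive version of Banaszczyk's vector balancing theorem, {\em Theory of Computing}, 15.

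\item Deville, J.-C. and S\"arndal, C.-E. (1992) Calibration estimators in survey sampling, {\em Journal of the American Statistical Association}, 87, 376--382.

\item Deville, J.-C. and Till\'e, Y. (2004) Efficient balanced sampling: The cube method, {\em Biometrika}, 91, 893--912.

\item Deville, J.-C. and Till\'e, Y. (2005) Variance approximation under balanced sampling, {\em Journal of Statistical Planning and Inference}, 128, 569--591.

\item Doerr, B. and Srivastav, A. (2003) Multicolour discrepancies, {\em Combinatorics, Probability and Computing}, 12, 365--399.

\item Efron, B. (1971) Forcing a sequential experiment to be balanced, {\em Biometrika}, 58, 403--417.

\item Guo, W., Liang, T., and Toulis, P. (2025) Gaussianized design optimization for covariate balance in randomized experiments, {\em arXiv preprint}.

\item Harshaw, C., S\"avje, F., Spielman, D.A., and Zhang, P. (2024) Balancing covariates in randomized experiments with the Gram--Schmidt Walk design, {\em Journal of the American Statistical Association}, 119, 2934--2946.

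\item Hoeffding, W. (1951) A combinatorial central limit theorem, {\em Annals of Mathematical Statistics}, 22, 558--566.

\item Li, X., Ding, P., and Rubin, D.B. (2020) Rerandomization in $2^K$ factorial experiments, {\em Annals of Statistics}, 48, 43--63.

\item Lov\'asz, L., Spencer, J., and Vesztergombi, K. (1986) Discrepancy of set-systems and matrices, {\em European Journal of Combinatorics}, 7, 151--160.

\item Morgan, K.L. and Rubin, D.B. (2012) Rerandomization to improve covariate balance in experiments, {\em Annals of Statistics}, 40, 1263--1282.

\item Rao, A. and Zhang, P. (2025) On distributional discrepancy for experimental design with general assignment probabilities, {\em Proceedings of the International Conference on Artificial Intelligence and Statistics}.

\item Tsuda, K., R\"atsch, G., and Warmuth, M.K. (2005) Matrix exponentiated gradient updates for on-line learning and Bregman projection, {\em Journal of Machine Learning Research}, 6, 995--1018.

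\end{description}

\end{document}
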